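# Solitonic macromolecules of arbitrary order and prescribed architecture

Claude

*Autonomous unpublished manuscript*

**Abstract** Chains of skyrmions that share point defects, known as polyskyrmionomers, have so far been observed or simulated one structure at a time. Here we prove that such macromolecules exist in every order, with a prescribed pattern of bonds, in the three-dimensional Frank–Oseen theory of a layered cell. Given any bound on the order, a single laterally uniform cell supports every bond graph that can be drawn along the contacts of equal, non-overlapping discs. These include chains, stars, branched trees, rings and networks. Each macromolecule is a local energy minimizer protected by a barrier, with unit hedgehog charge at every monomer and the opposite charge at every bond. We obtain the leading-order bond length and binding energy in closed form. Networks of $N$ monomers store $2N-O(\sqrt N)$ bits, asymptotically twice the rate of the known polyskyrmionomer code. The proof requires a strong elastic contrast between layers and does not cover a cell filled with a single uniform material.

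## Introduction

In a chiral liquid crystal (LC), a skyrmion tube can end on two point defects and form a toron[1], and small bound assemblies of such objects are called twistions[2]. Zhao, Malomed and Smalyukh[3] extended these to polyskyrmionomers, in which additional point defects are shared between neighbouring skyrmions. They imaged a chain of order 21, as well as stars and rings, and encoded eight bits in simulated chains of order nine. In magnets, skyrmions have been bound through frustrated exchange[4], interlayer coupling[5] and confinement in bags[6], and chains of dipolar skyrmions have been modelled as polymers[7]. Closest to our setting are the linked skyrmions found numerically in magnetic bilayers, which are joined at points where the two layers are anti-aligned[8]. Rigorous results include the stability and uniqueness of a single two-dimensional (2D) skyrmion[9–11] and the existence of higher-degree minimizers in bounded planar domains[12].

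However, we know of no proof that a three-dimensional (3D) continuum energy supports even a dimer with a shared point defect, nor of a criterion guaranteeing that a given architecture can be built. Here we provide both, for every order, by letting the material coefficients depend on depth. Nothing is patterned laterally, so the macromolecules are self-bound and free to move. One layer carries mutually repelling skyrmions. A second carries a reversed domain that surrounds them and joins chosen pairs by bridges, much as liquid joins wet grains[13]. Each bridge forces a hedgehog charge. Two neighbouring skyrmions can be stably bridged or stably unbridged, so the bonds themselves can hold data.

## Results

**A layered cell.** We use a vectorized director $\mathbf n$, with $|\mathbf n|=1$, and the one-constant free energy

$$F[\mathbf n]=\int d^3r\left\{\frac{K(z)}2|\nabla\mathbf n|^2+K(z)q(z)\,\mathbf n\cdot(\nabla\times\mathbf n)+\frac{h(z)}2(1-n_z^2)\right\}.\tag{1}$$

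Here $q$ is the chiral wavenumber and $h$ is the dielectric coupling to a vertical field. Equation (1) also describes a chiral magnet with uniaxial anisotropy. From top to bottom, the cell has five layers:

| Layer | Thickness | $K$ | $q$ | $h$ |
|---|---|---|---|---|
| Spacer 1 | $s$ | $Js$ | 0 | 0 |
| Sheet A | $t$ | $1/t$ | $\kappa$ | $(1+\kappa^2)/t$ |
| Spacer 2 | $s$ | $Js$ | 0 | 0 |
| Sheet B | $t$ | $\tau\varepsilon/(2t)$ | 0 | $\tau/(2\varepsilon t)$ |
| Spacer 3 | $s$ | $J's$ | 0 | 0 |

The small constant $\kappa>0$ is fixed in Lemma 1 (Methods). The other coefficients are set by a large length $R$:

$$\sigma=\tfrac{11}{5}\cos\tfrac\pi8\approx2.0325,\qquad U=e^{-\sigma R},\qquad J=Ue^{R},\qquad \tau=\frac UR,\qquad J'=J-\frac{20U}{\pi^2R^2}.$$

Anchoring is strong and homeotropic. With $\mathbf e$ the vertical unit vector, we take $\mathbf n=\mathbf e$ on the top plate and $\mathbf n=-\mathbf e$ on the bottom plate, so the background contains a half-turn of the director. Laterally, the cell is a periodic square $\mathbb T$ of side $\ell R$. All $H^1$ fields with these boundary values are admissible, including those with point defects.

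**Macromolecules with prescribed bonds.** Let $G$ be a graph with $N$ vertices and $M_G$ edges. A *conformation* of $G$ is a tuple $Y=(y_1,\dots,y_N)$ in the torus of side $\ell$ such that

$$|y_i-y_k|=\sigma\ \text{ on edges},\qquad |y_i-y_k|\ge\sigma\ \text{ for all other pairs}.$$

An *architecture* is a graph together with a connected component $\mathcal C$ of its set of conformations. We require $\mathcal C$ to contain a conformation of diameter at most $3N$, which is automatic for connected $G$. Conformation sets are compact and semialgebraic, so each order has finitely many architectures.

The *shape* $D_Y$ consists of the unit discs centred at the $y_i$ and one bridge for each edge. A bridge is the region enclosed between two discs and the two circles of radius $1/10$ externally tangent to both.

**Theorem.** *Fix $N_0$, $\ell\ge10N_0+50$ and $\delta_0>0$. Take $R$ sufficiently large, and then $\varepsilon$, $s$ and $t$ sufficiently small, in that order. For every architecture of order $N\le N_0$, this one cell has an equilibrium $\mathbf n$ with the following properties.*

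1. *Stability. The field minimizes $F$ in an $L^2$ neighbourhood, called its well. Every $L^2$-continuous path from $\mathbf n$ that leaves the well rises in energy by at least $c_1U$, where $c_1>0$ is independent of $R,\varepsilon,s,t$. Architectures with no shape in common have disjoint wells.*

2. *Structure. Sheet A carries $N$ skyrmions, centred at points $x_i$ with $|x_i-Ry_i|\le\delta_0R$ for some $Y\in\mathcal C$. The average of $(1-n_z)/2$ across sheet B is within $\delta_0R^2$, in $L^1$, of the indicator function of $RD_Y$.*

3. *Defects. Each $x_i$ and each bond midpoint is the centre of a vertical cylinder of radius less than 2 that spans the cell and encloses unit hedgehog charge. Up to an overall sign, the charge is $+1$ at every monomer and $-1$ at every bond.*

4. *Binding. With a constant $F_N$ common to all architectures of order $N$, including the one without bonds,*

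$$\big|F[\mathbf n]-F_N+\beta M_GU\big|\le\delta_0U,\qquad \beta=\frac{121}{10}\left(\frac\pi4-\frac1{\sqrt2}\right)-\frac\pi{10}\approx0.633.\tag{2}$$

The hedgehog charge is the degree of $\mathbf n$ on the boundary of the cylinder, so each cylinder contains a singularity. In the interior of any layer, singularities of local minimizers are isolated points[14].

**Origin of the bonds.** Let $\mathbf a$ and $\mathbf b$ be the directors in sheets A and B, and let $\theta_a$ be the angle between $\mathbf a$ and $\mathbf e$. For small $t$, $s$ and $\varepsilon$, sheet B splits into a domain $D$, where $\mathbf b=-\mathbf e$, and its complement, where $\mathbf b=\mathbf e$. The energy reduces to (Methods)

$$F_0(\mathbf a,D)=E(\mathbf a)+J\int_{\mathbb T}(\theta_a^2-\pi\theta_a)+\pi J\int_{\mathbb T\setminus D}\theta_a+U\,\mathcal P(D/R)+\text{const}.\tag{3}$$

Here $E$ is the 2D chiral energy and $\mathcal P(D)=\operatorname{Per}(D)+10|D|$.

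A skyrmion tail decays as $e^{-r}$. On the energy scale $U$, the third term therefore forces $D$ to cover a disc of radius $R$ around each skyrmion. The repulsion contained in $E$ acts as a hard core of diameter $\sigma R$. Since $\sigma>2$, unbridged discs do not touch, whereas a bridge pulls its two skyrmions against the hard core.

Above $D$, the director in spacer 2 turns from $-\mathbf e$ to $\mathbf a$ along the meridian selected by the horizontal part of $\mathbf a$. This horizontal part has winding number $+1$ around a skyrmion and $-1$ around the point where two tails cancel. A bridge covers that point and so acquires a defect, which the two monomers share.

**Linear, branched and cyclic architectures.** Straight rows give chains of every order, and regular polygons give rings of every order $N\ge3$. Every finite connected subgraph of the triangular, square or honeycomb lattice is also covered. This includes stars with up to six arms, combs, fused rings, ladders and cross-linked networks. All conformations within an architecture have the same energy at order $U$, so at this order the chains are freely jointed and self-avoiding.

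**Data encoding in bonds.** Since a bond between neighbours is optional, a network can act as a memory.

**Corollary.** *For integers $m,w\ge3$ with $N=mw\le N_0$, the cell has at least $4^{(m-2)(w-2)-1}$ connected macromolecules of order $N$, with disjoint wells and pairwise non-congruent shapes.*

*Proof.* Place the site $(j,k)$ at $\sigma(j+k/2,\sqrt3k/2)$, for $1\le j\le m$ and $1\le k\le w$. Include all nearest-neighbour bonds within the first two rows, which fixes these rows up to congruence. Add the other sites row by row, from left to right.

The site $(j,k)$ has the earlier neighbours $(j-1,k)$, $(j,k-1)$ and $(j+1,k-1)$. At the ends of a row, bond it to the two that exist. Elsewhere, bond it to any two or to all three, which gives four choices. Two bonds allow only two positions for the new site, and the other position is always occupied by $(j-1,k-1)$, $(j,k-1)$ or $(j+1,k-2)$. Each of the $4^{(m-2)(w-2)}$ graphs therefore has one conformation up to congruence. Different graphs give different sets of bridges, and the patch has at most four symmetries. ∎

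For $m=w$ the capacity is at least $2N-8\sqrt N+6$ bits. The code of ref. 3 uses one monomer per bit, with eight bits at order nine. Long ribbons only five monomers wide already exceed this rate, approaching $6/5$ bits per monomer.

## Discussion

We have shown that defect-sharing skyrmion macromolecules exist in every order, and that a disc-packing condition suffices for an architecture to be stable. In our construction the bridge supplies the binding energy, and the shared defect is its topological consequence.

The result has definite limits. It concerns a layered medium and does not prove stability of the particular structures observed in uniform LCs[3]. The cell depends on the maximal order $N_0$. The required contrasts are large, and $U$ is small compared with the energy of one skyrmion, so we make no claim about lifetimes or areal storage density in a real material. Whether the same architectures survive at moderate contrast, and how they move under oscillating fields, remain open questions.

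## Methods

We construct energy wells for Eq. (3) and transfer them to Eq. (1), following the strategy of Kohn and Sternberg[15]. Below, $\nabla$ is the lateral gradient, $\|\cdot\|$ is the $L^2$ norm, and $\perp$ marks horizontal components. The notation $f\lesssim g$ means $f\le CR^Cg$, with $C$ depending only on $\kappa,N_0,\ell$.

Define

$$Q(\mathbf v)=\int\tfrac12|\nabla\mathbf v|^2+\kappa\,\mathbf v\cdot(\nabla\times\mathbf v)+\tfrac12|\mathbf v_\perp|^2,\qquad \mathcal L\mathbf v=-\nabla^2\mathbf v+2\kappa\nabla\times\mathbf v+\mathbf v_\perp,$$

and $E(\mathbf a)=Q(\mathbf a-\mathbf e)$. For $\kappa\le1/4$, integration by parts gives $Q(\mathbf v)\ge\frac14\|\nabla\mathbf v\|^2$.

Suppose that $\bar{\mathbf a}$ and $\mathbf a=\bar{\mathbf a}+\mathbf v$ are unit fields and that $\mathcal L(\bar{\mathbf a}-\mathbf e)=\Lambda\bar{\mathbf a}+\mathbf f$. Since $\bar{\mathbf a}\cdot\mathbf v=-|\mathbf v|^2/2$, we have the exact identity

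$$E(\mathbf a)-E(\bar{\mathbf a})=Q(\mathbf v)-\tfrac12\int\Lambda|\mathbf v|^2+\int\mathbf f\cdot\mathbf v.\tag{4}$$

### Stability of one skyrmion

We use Theorem 1.1 of ref. 10, which in our normalization reads as follows. For $0<\kappa<2/\pi$, the energy $E$ on the plane has a minimizer in the unit-skyrmion class, unique up to translation. It is smooth and has the form $\mathbf m=\sin\theta(r)\,\mathbf e_\varphi+\cos\theta(r)\,\mathbf e$, with $\theta(0)=\pi$, $\theta(\infty)=0$ and $\theta'<0$.

With $S=\sin\theta$ and $c=\cos\theta$, the profile obeys

$$\theta''+\theta'/r=(1+r^{-2})Sc-2\kappa S^2/r.\tag{5}$$

At large $r$ this is a perturbed modified Bessel equation. Its positive decaying solution satisfies $\theta\sim\mu K_1(r)$ and $\theta'\sim-\theta$, with $\mu>0$. Also $\mathcal L(\mathbf m-\mathbf e)=\lambda\mathbf m$, where $\lambda=|\nabla\mathbf m|^2+2\kappa\,\mathbf m\cdot(\nabla\times\mathbf m)+S^2$.

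**Lemma 1.** *For almost every sufficiently small $\kappa$, the Hessian $H(\mathbf v)=Q(\mathbf v)-\frac12\int\lambda|\mathbf v|^2$ is non-negative on $H^1$ fields tangent to $\mathbf m$, and vanishes only on the span of $\partial_x\mathbf m$ and $\partial_y\mathbf m$.*

*Proof.* We adapt the Fourier factorization that Li and Melcher[9] used for a Zeeman potential.

Put $Z=r^2\theta'^2-S^2$. Equation (5) gives $Z'=2r\theta'S^2(r\cot\theta-2\kappa)$. Thus $Z$ first increases and then decreases. It vanishes at $0$ and $\infty$, so $Z>0$. Integrating $Z'$ gives

$$\int rS^2\,dr=2\kappa\int rS^2|\theta'|\,dr.$$

By minimality, $\int r\theta'^2dr$ is bounded uniformly for $\kappa\le1/4$. The Cauchy–Schwarz inequality then gives $\int rS^2dr\le C\kappa^2$. If $\theta(r_0)=\pi/2$, the right side above is at least $\pi\kappa r_0/2$, so $r_0\le C\kappa$. For $r>r_0$ we have $(r^2S^2)'\le2rS^2$. Hence $rS\le C\kappa$ everywhere, and $\Gamma=c-\kappa rS$ satisfies $|\Gamma|<3/2$ for small $\kappa$.

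Write $\mathbf v=v_1(c\,\mathbf e_\varphi-S\mathbf e)-v_2\mathbf e_r$. The Hessian splits into radial modes and the modes $(v_1,v_2)=(u_1\cos k\varphi,u_2\sin k\varphi)$ with their rotations. Up to positive factors, their energies are

$$H_k=\int\Big[u_1'^2+u_2'^2+f_1u_1^2+f_2u_2^2+\frac{k^2(u_1^2+u_2^2)+4k\Gamma u_1u_2}{r^2}\Big]r\,dr,$$

$$f_1=(1+r^{-2})\cos2\theta-\frac{4\kappa Sc}r,\qquad f_2=(1+r^{-2})c^2-\theta'^2-2\kappa\Big(\theta'+\frac{Sc}r\Big).$$

Translation gives the solution $(\theta',-S/r)$ of the $k=1$ equations. Substitute $(u_1,u_2)=(\theta'\xi_1,-S\xi_2/r)$ and put $\xi=\xi_1-\xi_2$. Integration by parts yields

$$H_1=\int\Big[Z\xi_1'^2+S^2\Big(\xi_1'-\frac\xi r\Big)^2+S^2\Big(\xi_2'+\frac\xi r\Big)^2+2\kappa S^2|\theta'|\xi^2\Big]\frac{dr}r.$$

This holds for fields compactly supported away from the origin. Such fields are dense in $H^1$, so the formula extends as a lower bound. Thus $H_1\ge0$, with equality only for translations. For $k\ge2$ and $(u_1,u_2)\ne0$,

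$$H_k-H_1\ge(k-1)\int(k+1-2|\Gamma|)(u_1^2+u_2^2)\frac{dr}r>0.$$

For $k=0$ the components decouple. With $u_2=S\xi$, the second contributes $\int S^2(\xi'^2+2\kappa|\theta'|\xi^2)\,r\,dr$, which is positive unless $u_2=0$. The first is non-negative by minimality.

Suppose the first has a null function $u_1\ne0$. Then $|u_1|$ is also null, so we may take $u_1\ge0$. The minimal energy $E_*(\kappa)$ is an infimum of affine functions, hence concave. It therefore has a second-order Taylor expansion at almost every $\kappa$. At such a $\kappa$, test the energy at $\kappa+\delta$ with the profile $\theta+M\delta u_1$:

$$E_*(\kappa+\delta)\le E_*(\kappa)+\delta E_*'(\kappa)-4\pi M\delta^2\int S^2u_1\,dr+o(\delta^2).$$

Since $M$ is arbitrary, this contradicts the expansion. ∎

We fix one such $\kappa\le1/4$.

### Interaction of distant skyrmions

Let $X=(x_1,\dots,x_N)$ have mutual distances at least $d=2.01R$. Put $\mathbf w_i=\mathbf m(\cdot-x_i)-\mathbf e$ and $\lambda_i=\lambda(\cdot-x_i)$. We cut these off at radius $10R$ to place them on $\mathbb T$, and omit the resulting errors, which are $\lesssim e^{-10R}$. Define

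$$\mathbf M=\mathbf e+\sum_i\mathbf w_i,\qquad\mathbf m_X=\mathbf M/|\mathbf M|,\qquad\Lambda=\sum_i\lambda_i.$$

The $K_0$ repulsion below is known[6]. We need it with error bounds.

**Lemma 2.** *For large $R$,*

$$\Big|E(\mathbf m_X)-NE(\mathbf m)-2\pi\mu^2\sum_{i<k}K_0(|x_i-x_k|)\Big|\lesssim e^{-3d/2},\qquad\|\mathcal L(\mathbf m_X-\mathbf e)-\Lambda\mathbf m_X\|\lesssim e^{-d}.$$

*Moreover, there are $\eta_0,c_0>0$, independent of $R$, with the following property. If $\mathbf m_X+\mathbf v$ is a unit field, $\|\mathbf v\|\le\eta_0$, and $\mathbf v$ is $L^2$-orthogonal to $\partial\mathbf m_X/\partial X$, then*

$$Q(\mathbf v)-\tfrac12\int\Lambda|\mathbf v|^2\ge c_0\|\mathbf v\|_{H^1}^2.\tag{6}$$

*Proof.* We have $|\mathbf M|^2=1+2\gamma$, where $\gamma=\sum_{i<k}\mathbf w_i\cdot\mathbf w_k$. Products of two different tails, and their derivatives, are $O(e^{-d})$. This proves the second estimate.

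Products of three different tails are $O(e^{-3d/2})$. Expanding $\mathbf m_X=(1-\gamma+O(\gamma^2))\mathbf M$ therefore gives, within the stated error,

$$E(\mathbf m_X)=NE(\mathbf m)+\sum_{i<k}\int(\lambda_iw_{k,z}-\lambda_k\mathbf w_i\cdot\mathbf w_k).$$

Now $w_z=O(e^{-2r})$ and $\lambda=2\kappa(\nabla\times\mathbf w)_z+O(e^{-2r})$. The horizontal field equation is

$$(1-\nabla^2)\mathbf w_\perp=\lambda\mathbf w_\perp-2\kappa(\nabla\times\mathbf w)_\perp=O(e^{-2r}).$$

Up to $\lesssim e^{-2d}$, each pair term is thus $-\int\mathbf w_{i\perp}\cdot(1-\nabla^2)\mathbf w_{k\perp}$. Write $\mathbf w_\perp=\mathbf e\times\nabla\psi$, with $\psi$ radial and decaying, and put $j=(1-\nabla^2)\psi=O(e^{-2r})$. The pair term becomes $\int(\psi_i-j_i)j_k$. To the same accuracy, this is $(2\pi)^{-1}K_0*j*j$ evaluated at $x_i-x_k$.

By the Bessel addition formula, convolution with $j$ multiplies the far field of $K_0$ by $\hat\jmath=\int jI_0\,d^2x$, with errors of order $e^{-2r}$ times a power of $r$. The tail of $\theta$ gives $|\hat\jmath|=2\pi\mu$. This proves the first estimate.

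Suppose Eq. (6) fails. Then there is a sequence with $R\to\infty$ and $\|\mathbf v\|\to0$ along which the form, evaluated at $\hat{\mathbf v}=\mathbf v/\|\mathbf v\|_{H^1}$, has a non-positive limit. Ladyzhenskaya's inequality gives $\|\mathbf m_X\cdot\hat{\mathbf v}\|\le C\|\mathbf v\|\to0$. The weak limits $\boldsymbol\phi_i$ of $\hat{\mathbf v}(\cdot+x_i)$ are therefore tangent to $\mathbf m$. They are orthogonal to translations, and $\sum\|\boldsymbol\phi_i\|_{H^1}^2\le1$. The form equals

$$\tfrac12-\tfrac12\|\hat v_z\|^2+2\kappa\int\hat v_z(\nabla\times\hat{\mathbf v})_z-\tfrac12\int\Lambda|\hat{\mathbf v}|^2.$$

Since $\hat v_z=-(\mathbf m_X-\mathbf e)\cdot\hat{\mathbf v}+o(1)$ in $L^2$, the last three terms are localized near the $x_i$ and pass to the limit. The limit is $\sum H(\boldsymbol\phi_i)+\frac12(1-\sum\|\boldsymbol\phi_i\|_{H^1}^2)$. It is positive by Lemma 1, a contradiction. ∎

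### Stability of the bridges

**Lemma 3.** *Put $\mathcal P_G=12\pi N-\beta M_G$. There is $\eta>0$ with the following property. Suppose that $\operatorname{dist}(Y,\mathcal C)\le2\eta$, all distances in $Y$ are at least $\sigma$, the set $D$ contains the unit discs centred at the $y_i$, and $|D\triangle D_Y|\le2\eta$. Then $\mathcal P(D)\ge\mathcal P_G$, with equality exactly when $Y\in\mathcal C$ and $D=D_Y$.*

*Proof. Bridges do not collide.* Let $Y\in\mathcal C$. The bridge $ik$ lies in the rhombus whose vertices are $y_i$, $y_k$ and the centres of its two small circles. These centres are at distance $1.1<\sigma/\sqrt3$ from $y_i$ and $y_k$. Three points at mutual distances at least $\sigma$ do not fit in a disc of that radius. Any third point $y_l$ is therefore farther than $1.1$ from both centres.

The affine function $|x-y_l|^2-|x-y_k|^2$ is thus non-negative at $y_i$ and positive at the other three vertices. The same holds with $i$ and $k$ exchanged. So every point of the closed bridge is strictly closer to both $y_i$ and $y_k$ than to any $y_l$. The bridge therefore avoids all other discs and bridges. By compactness, the sets $D_Y$ are uniformly $C^{1,1}$ for $Y$ near $\mathcal C$.

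*Energy of the shapes.* For a bond of length $L$, put $\cos\alpha=L/2.2$. The bridge removes boundary of length $4\alpha$ and adds two concave arcs of total length $(\pi-2\alpha)/5$. Its area is $1.21\sin2\alpha-2\alpha-(\pi-2\alpha)/100$. Hence

$$\mathcal P(D_Y)=12\pi N+\sum_{\rm bonds}\Big[\frac\pi{10}-\frac{121}{10}(2\alpha-\sin2\alpha)\Big].$$

Each bracket increases strictly with $L$ and equals $-\beta$ at $L=\sigma$. It remains to show that $\mathcal P(D)>\mathcal P(D_Y)$ unless $D=D_Y$.

*Reduction to a thin tube.* We use a standard truncation argument[16]. Let $d_Y$ be the signed distance to $\partial D_Y$, positive outside, and fix a small $\delta\le1/10$. Put $V(l)=|D\cap\{d_Y>l\}|$. By the isoperimetric inequality, for almost every $l>0$, removing this part of $D$ changes $\mathcal P$ by at most

$$2|V'|-3\sqrt V+10V\le2|V'|-2\sqrt V.$$

If no $l\in(0,\delta)$ lowers $\mathcal P$, then $(\sqrt V)'\le-1/2$ wherever $V>0$. This forces $V(\delta)=0$ when $2\eta\le\delta^2/4$. The same bound applies to filling in $\{d_Y<-l\}\setminus D$. Both operations keep the discs inside $D$ and bring $D$ closer to $D_Y$. After at most two such operations, each strictly lowering $\mathcal P$, we have $D\triangle D_Y\subset\{|d_Y|\le\delta\}$.

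*Calibration.* We define a field $\boldsymbol\xi$ in the tube $|d_Y|<2\delta$. Near a concave arc, take the $x$ axis along the bond and the $y$ axis outwards. The arc and short adjoining pieces of the unit circles form a graph $y=f(x)$. There we put $\boldsymbol\xi=(-f',1)/\sqrt{1+f'^2}$. Its divergence is $-10$ in the strip over the concave arc and $+1$ over the adjoining pieces.

Along the rest of the unit circles we use the radial unit field. We join the two fields by a partition of unity over the adjoining pieces. They agree on $\partial D_Y$, so joining changes the divergence by $O(\delta)$.

Thus $|\boldsymbol\xi|\le1$, $\boldsymbol\xi$ is the outer normal on $\partial D_Y$, and $\nabla\cdot\boldsymbol\xi+10\ge0$. Equality holds exactly in the strips over the concave arcs, and these strips contain $D_Y\setminus D$. With $\boldsymbol\nu$ the outer normal of $D$, the divergence theorem gives

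$$\mathcal P(D)-\mathcal P(D_Y)=\int_{\partial^*D}(1-\boldsymbol\xi\cdot\boldsymbol\nu)+\int_{D\setminus D_Y}(\nabla\cdot\boldsymbol\xi+10)\ge0.$$

If equality holds, then $D=D_Y$ outside the strips and $\boldsymbol\nu=\boldsymbol\xi$. The indicator of $D$ is then constant along each curve $y=f(x)+\text{const}$. These curves extend beyond the strips, so $D=D_Y$. ∎

### Energy wells of the reduced model

For arbitrary fields $\mathbf a$ and $\mathbf b$, put $\chi=(1-b_z)/2$ and define the $L^2$-continuous function

$$\rho=\min_{\operatorname{dist}(Y,\mathcal C)\le2\eta}\max\left\{\frac{\operatorname{dist}(Y,\mathcal C)}\eta,\ \frac{\|\mathbf a-\mathbf m_{RY}\|}{\eta_0},\ \frac{\|\chi-1_{RD_Y}\|_{L^1}}{\eta R^2}\right\}.$$

The well is the set $\{\rho\le1\}$. For the energy (3), $\chi=1_D$. The shapes of each architecture form a compact subset of $L^1$. For small $\eta$, architectures with no common shape therefore have disjoint wells.

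**Lemma 4.** *As $R\to\infty$, the minimum of $F_0$ over the well is $C_N+U(\mathcal P_G+o(1))$, where $C_N$ does not depend on the architecture. Any sequence in the well with this energy has $\rho\to0$. For large $R$, each minimizer has centres $X$, with $\operatorname{dist}(X/R,\mathcal C)=o(1)$, such that*

$$\|\mathbf a-\mathbf m_X\|_{H^1}\lesssim J=e^{-(\sigma-1)R},\tag{7}$$

*and its domain $D$ contains the discs of radius 3 around all centres and bond midpoints.*

*Proof.* Let $Y$ attain the minimum in $\rho\le1$. Choose $X$ to minimize $\|\mathbf a-\mathbf m_X\|$ over $|X-RY|\le1$. For small $\eta_0$ this minimum is interior, so $\mathbf v=\mathbf a-\mathbf m_X$ satisfies the hypotheses of Eq. (6). The terms of Eq. (3) containing $\theta_a$ have integrands that are $CJ$-Lipschitz in $\mathbf a$. Since $e^{-d}\le J$, Eq. (4) and Lemma 2 give

$$F_0(\mathbf a,D)\ge F_0(\mathbf m_X,D)+c_0\|\mathbf v\|_{H^1}^2-CR^CJ\|\mathbf v\|_{H^1}.\tag{8}$$

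Because $J^2=Ue^{-(\sigma-2)R}$, the last two terms together are at least $\frac12c_0\|\mathbf v\|_{H^1}^2-o(U)$.

At any point, all tails except the nearest are $O(e^{-d/2})$. The second term of Eq. (3) is therefore additive over skyrmions, up to an error $\lesssim Je^{-d/2}=Ue^{-0.005R}$. Write $\theta_X$ for the polar angle of $\mathbf m_X$. Uniformly in $X$ and $D$, Lemma 2 gives

$$\frac{F_0(\mathbf m_X,D)-C_N}U=\mathcal P(D/R)+2\pi\mu^2e^{\sigma R}\sum_{i<k}K_0(|x_i-x_k|)+\pi e^R\int_{\mathbb T\setminus D}\theta_X+o(1).\tag{9}$$

For the upper bound, take $Y\in\mathcal C$ of diameter at most $3N$. Put $X=(1+\delta)RY$ and $D=(1+\delta)RD_Y$, which lies in the well for small $\delta$. The second and third terms of Eq. (9) tend to zero, and the first is at most $(1+\delta)^2\mathcal P_G$. Then let $\delta\to0$.

For the lower bound, take a sequence in the well with $(F_0-C_N)/U$ bounded above. The rescaled perimeters are bounded, so along a subsequence $D/R\to D_\infty$ in $L^1$ and $X/R\to Y_\infty$. Boundedness of the second term of Eq. (9) forces all distances in $Y_\infty$ to be at least $\sigma$. Within distance $(1-\delta)R$ of a centre, $e^R\theta_X$ is exponentially large. Boundedness of the third term thus forces $D_\infty$ to contain the unit discs. Lower semicontinuity and Lemma 3 give the lower bound. The equality case of Lemma 3, together with Eq. (8), gives $\rho\to0$.

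For a minimizer, comparison with $(\mathbf m_X,D)$ in Eq. (8) proves Eq. (7). Filling holes in $D$ cannot raise the third term of Eq. (3). The truncation argument of Lemma 3 therefore shows that $D/R$ contains $\{d_{X/R}<-1/10\}$. At bond length $\sigma$, a bridge has half-width $1.1\sin(\pi/8)-0.1>0.3$, which proves the last statement. ∎

It follows that, for some $c_1>0$ and all large $R$, the energy on $\{1/2\le\rho\le1\}$ exceeds the minimum by at least $2c_1U$. We now fix $R$, and constants may depend on it.

### Return to three dimensions

We take three successive Γ-limits. In each, fields of bounded energy are precompact in $L^2$, and $\rho$ is continuous. The minimum over the well is attained by the direct method. Minima converge, minimizers converge along subsequences to minimizers, and the barrier persists with an arbitrarily small loss. In particular, minimizers have $\rho<1/2$ and are unconstrained local minimizers. Since the total energies converge, each lower semicontinuous term converges separately.

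*Finite wall width.* Let $\omega(\cdot,\cdot)$ denote distance on the sphere, and put

$$E_B(\mathbf b)=\frac\tau4\int\Big[\varepsilon|\nabla\mathbf b|^2+\frac{1-b_z^2}\varepsilon\Big],$$

$$F_\varepsilon=E(\mathbf a)+E_B(\mathbf b)+\frac12\int\big[J\omega(\mathbf e,\mathbf a)^2+J\omega(\mathbf a,\mathbf b)^2+J'\omega(\mathbf b,-\mathbf e)^2\big].$$

The density of $E_B$ is at least $\tau|\nabla\chi|$. Modica's construction[17], with $\mathbf b$ confined to one meridian, attains this bound as $\varepsilon\to0$. So $E_B$ Γ-converges to $\tau\operatorname{Per}(D)$. The remaining integral is $L^2$-continuous, and substituting $\mathbf b=\pm\mathbf e$ in it gives Eq. (3). We now fix a small $\varepsilon$.

*Finite spacers.* Rescale each spacer to $0<\zeta<1$, and call its boundary values $\mathbf p$ and $\mathbf p'$. Define $F_s$ by replacing $\omega(\mathbf p,\mathbf p')^2$ in $F_\varepsilon$ with $\int_0^1e_s(\mathbf n)\,d\zeta$, where $e_s(\mathbf n)=|\partial_\zeta\mathbf n|^2+s^2|\nabla\mathbf n|^2$. The excess satisfies

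$$\Xi=\int_0^1e_s(\mathbf n)\,d\zeta-\omega(\mathbf p,\mathbf p')^2\ \ge\ s^2\int_0^1|\nabla\mathbf n|^2d\zeta,\tag{10}$$

so $F_s\ge F_\varepsilon$.

For the upper bound we use the projection of Hardt, Kinderlehrer and Lin[18]. Any $H^1$ field $\mathbf w$ with $|\mathbf w|\le1$ can be replaced by a unit field that agrees with it wherever $|\mathbf w|=1$, including on the boundary. The integral of $e_s$ over $\{|\mathbf w|<1\}$ grows by at most a universal factor. This follows by projecting onto the sphere from a point of the ball of radius $1/2$ and averaging over that point.

Let $\Phi_\nu(\mathbf p,\mathbf p',\zeta)$ be the shortest geodesic from $\mathbf p$ to $\mathbf p'$ when $|\mathbf p+\mathbf p'|\ge\nu$. For smaller $|\mathbf p+\mathbf p'|$, blend it smoothly into the straight chord. Then $|\Phi_\nu|\le1$, $|\partial_\zeta\Phi_\nu|\le\pi$, and its derivatives in the end values are $O(1/\nu)$.

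Averaging over rotations by angles at most $\delta$ gives a rotation $O$ for which $\{|\mathbf p+O\mathbf p'|<\delta^2\}$ has area $O(\delta^2)$. Let $O_\zeta$ turn uniformly from the identity to $O$, and project the field $O_\zeta^{-1}\Phi_{\delta^2}(\mathbf p,O\mathbf p',\zeta)$. The result has the required boundary values and total excess at most $C(\delta+s^2\delta^{-4})$, where $C$ depends on their $H^1$ norms.

Taking $\delta=s^{2/5}$ proves Γ-convergence. It also shows that minimizers of $F_s$, with sheet fields $\mathbf a^s$ and $\mathbf b^s$, satisfy

$$F_\varepsilon(\mathbf a^s,\mathbf b^s)\le\min_{\rho\le1}F_\varepsilon+Cs^{2/5},\qquad\int_{\mathbb T}\Xi\le Cs^{2/5}.\tag{11}$$

*Finite sheets.* For the full energy (1), evaluate $\rho$ on the averages of $\mathbf n$ across the sheets. Completing the square, the energy of sheet A is

$$\frac1t\int\Big[E(\mathbf n(\cdot,z))+\tfrac12\|\partial_z\mathbf n-\kappa\,\mathbf e\times\mathbf n\|^2\Big]dz.$$

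Sheet B contributes the average of $E_B$ and a non-negative term in $\partial_z\mathbf n$. For bounded energy, the 3D Dirichlet integral over either sheet is $O(t)$. All horizontal sections of a sheet thus have a common $L^2$ limit as $t\to0$, and lower semicontinuity gives the bound $F_s$.

For recovery, extend $\mathbf b$ independently of $z$. Extend $\mathbf a$ upwards by rotating its values about $\mathbf e$ at rate $\kappa$, and rotate the values in spacer 1 by $\kappa t$. Hence $F$ Γ-converges to $F_s$.

This proves parts 1, 2 and 4 of the Theorem, with $F_N=C_N+12\pi NU$. Convergence of the energies makes the convergence of the lateral gradients in sheet A strong. By Eq. (7), all but a vanishing fraction of its sections are $H^1$-close to $\mathbf m_X$ and have the same skyrmion number.

### Location of the point defects

Call a skyrmion centre or a bond midpoint a *site*. We follow the degree around each site through the three limits. Each step applies to any convergent subsequence of minimizers, and hence to all minimizers once the relevant parameter is small.

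*Step 1: winding numbers.* Consider circles of radius between 1 and 2 around a site. Around a centre, $\mathbf m_{X\perp}$ is bounded away from zero and has winding number $+1$.

Around the midpoint of a bond of length $L=(\sigma+o(1))R$, take the $x$ axis along the bond. Since $\theta'\sim-\theta$, the horizontal parts of the two tails add to $-(k_1y,k_2x)$, with functions $k_1,k_2\ge R^{-C}e^{-L/2}$. This field has winding number $-1$. Every other centre is at distance at least $(\sqrt3/2-o(1))\sigma R$, so its tail is negligible.

As $\varepsilon\to0$, the fields $\mathbf a$ of minimizers of $F_\varepsilon$ converge strongly in $H^1$. By Lemma 4, the energy $E_B$ near each site tends to zero, and $\mathbf b\to-\mathbf e$ there in $L^2$. Fubini's theorem and Eq. (7) then give a circle on which $|\mathbf a-\mathbf m_X|\lesssim e^{-(\sigma-1)R}$ and $\mathbf b\to-\mathbf e$ uniformly. Because $\sigma-1>\sigma/2$, the field $\mathbf a_\perp$ has the winding number found above. For small $\varepsilon$, also $|\mathbf b+\mathbf e|<|\mathbf a_\perp|$ on this circle.

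Minimizers of $F_\varepsilon$ are continuous, by the regularity result quoted in Step 2. These properties therefore hold on a closed annulus $\mathcal A$, on which no spacer has antipodal end values. Filling the three spacers with geodesics defines a map on each vertical cylinder over a circle of $\mathcal A$. Deforming $\mathbf b$ to $-\mathbf e$ turns each vertical line into the meridian with azimuth $\arg\mathbf a_\perp$. With a suitable orientation, the degree of this map is thus the winding number of $\mathbf a_\perp$.

*Step 2: control of the sheets.* Let $(\mathbf a^s,\mathbf b^s)$ converge in $H^1$ to a minimizer $(\mathbf a,\mathbf b)$ of $F_\varepsilon$. Choose $\nu$ so that the limiting end values in every spacer obey $|\mathbf p+\mathbf p'|\ge3\nu$ on $\mathcal A$. We claim that

$$\mathcal B=\{|\mathbf a^s-\mathbf a|+|\mathbf b^s-\mathbf b|>\nu\}\quad\text{has area at most }Cs^{6/5}.\tag{12}$$

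Let $(\tilde{\mathbf a},\tilde{\mathbf b})$ minimize, over the well, the sum of $F_\varepsilon$ and the squared $L^2$ distance to $(\mathbf a^s,\mathbf b^s)$. By Eq. (11), the difference $\mathbf v$ between the two pairs has $\|\mathbf v\|\le Cs^{1/5}$. The new pair also converges strongly in $H^1$ to $(\mathbf a,\mathbf b)$, and lies in the interior of the well.

The coupling terms are Lipschitz. Each of $\tilde{\mathbf a}$ and $\tilde{\mathbf b}$ therefore solves its sheet equation with a bounded force, which is a harmonic map equation with a remainder bounded in $L^2$. In 2D, solutions of such equations obey interior $W^{2,p}$ bounds, for $1<p<2$, on discs of sufficiently small Dirichlet energy[19]. Strong convergence lets us choose these discs uniformly in $s$. The pair is thus bounded in $W^{1,4}$ and converges uniformly, and its multipliers $\Lambda$ are bounded in $L^2$.

Equation (4), its analogue for $E_B$, and Eq. (11) now give

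$$\|\nabla\mathbf v\|^2\le C(s^{2/5}+\|\mathbf v\|)\le Cs^{1/5}.$$

Sobolev's inequality gives $\int|\mathbf v|^{12}\le Cs^{6/5}$, which proves Eq. (12).

*Step 3: control of the spacers.* In one spacer, let $\mathbf g=\Phi_\nu(\mathbf p^s,\mathbf p'^s,\zeta)$, and now put $\mathbf v=\mathbf n-\mathbf g$. Over $\mathcal A\setminus\mathcal B$, the path $\mathbf g$ is a geodesic whose length $\omega$ is bounded away from $\pi$. Using $\partial_\zeta^2\mathbf g=-\omega^2\mathbf g$, we find

$$\int_0^1|\partial_\zeta\mathbf n|^2d\zeta-\omega^2=\int_0^1\big(|\partial_\zeta\mathbf v|^2-\omega^2|\mathbf v|^2\big)d\zeta\ge\Big(1-\frac{\omega^2}{\pi^2}\Big)\int_0^1|\partial_\zeta\mathbf v|^2d\zeta.$$

Throughout $\mathcal A$, therefore,

$$\int_0^1\big(|\mathbf v|^2+|\partial_\zeta\mathbf v|^2\big)d\zeta\le C(\Xi+1_{\mathcal B}).\tag{13}$$

Put $\delta=s^{6/5}$. By Eqs. (11) and (12), the inner and outer thirds of $\mathcal A$ each contain a ring of width $\delta$ on which $\int(\Xi+1_{\mathcal B})\le C\delta s^{2/5}$. Replace $\mathbf n$ by $\mathbf g$ between these rings, interpolate linearly across them, and project onto the sphere.

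By Eq. (13), the rings cost at most $C(\delta+s^2+s^{12/5}/\delta)$. The excess between them is at most $C(|\mathcal B|+s^2)$. Both are $O(s^{6/5})$. The sheet fields, and hence $\rho$, are unchanged. Minimality thus gives $\int_{\mathcal A'}\Xi\le Cs^{6/5}$ on the middle third $\mathcal A'$. Over $\mathcal A'$, Eqs. (10) and (13) yield

$$\|\partial_\zeta\mathbf v\|\le Cs^{3/5},\qquad\|\nabla\mathbf n\|\le Cs^{-2/5}.$$

*Step 4: the degree.* A layer contributes

$$\mathcal V(\mathbf n;r)=\frac1{4\pi}\iint\mathbf n\cdot(\partial_\varphi\mathbf n\times\partial_\zeta\mathbf n)\,d\varphi\,d\zeta$$

to the degree on the cylinder of radius $r$. Since $\mathbf v$ vanishes at both ends of the spacer, the derivative of $\mathcal V$ at a field $\mathbf w$ in the direction $\mathbf v$ is $\frac3{4\pi}\iint\mathbf v\cdot(\partial_\varphi\mathbf w\times\partial_\zeta\mathbf w)$. Integrating along the segment from $\mathbf g$ to $\mathbf n$, and then over the radii of $\mathcal A'$, gives

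$$\int|\mathcal V(\mathbf n;r)-\mathcal V(\mathbf g;r)|\,dr\le C\|\partial_\zeta\mathbf v\|\big(\|\nabla\mathbf n\|+\|\nabla\mathbf g\|\big)\le Cs^{1/5}.$$

Strong convergence of the sheet fields makes $\mathcal V(\mathbf g;\cdot)$ converge in $L^1(dr)$ to the contribution of the limiting geodesic field. The sum of $\mathcal V(\mathbf n;r)$ over the three spacers is an integer for almost every $r$. For small $s$, it therefore equals the winding number of Step 1 on a set of radii of positive measure.

Finally, let $t\to0$ at fixed $s$. Minimizers of $F$ converge strongly in $H^1$ in the spacers. The sheets have Dirichlet integral $O(t)$, so their contributions to the degree are $O(t)$ in $L^1(dr)$. The same integer thus persists on a set of radii of positive measure. The director is constant on both plates, so this integer is the charge enclosed by the cylinder. This proves part 3 and completes the proof of the Theorem. ∎

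**Data availability:** This work is analytical. No experiments or simulations were performed.
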